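\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remarque}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{as}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\law}{\overset{\mathcal{L}}{=}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Kel}{Kel}
\DeclareMathOperator{\Hom}{Hom}

\title[A Ferrand--Obata theorem for Markov processes]{Self-similarity up to time change: a Ferrand--Obata theorem for Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

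\begin{document}

\begin{abstract}
Lamperti's representation uses a time change to turn a scaling property into an exact invariance. Planar Brownian motion has a self-similarity of another kind, conformal invariance, which no time change makes exact. We study the group of all homeomorphisms that map a Markov process to a time change of itself. The process is irreducible, has a strong Feller property and does not hit points. Nothing is assumed about the homeomorphisms or the time changes. We prove that this group is locally compact and that only three things can happen: one time change makes the process invariant under the whole group, or the group contains a contraction, or it is a convergence group of a compact state space. On a manifold, the last two cases occur only on $\R^d$ and on the sphere. When the group is transitive on a manifold we classify the processes in every dimension. Up to time change, they are the L\'evy processes on Riemannian homogeneous spaces, the semistable L\'evy processes on nilpotent Lie groups, Brownian motion on the $2$-sphere, and the Cauchy processes on the projective line. Under a Harnack inequality the rigidity persists when Doob transforms are allowed as well, and it then characterizes stable processes by their Kelvin transforms.
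\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Hunt process on a locally compact separable metric space $E$ that is connected, locally connected and not reduced to a point. We write $X_x$ for the process started at $x$, $\PP_x$ for its law and $\zeta$ for its life-time. The cemetery $\Delta$ is the point at infinity of $E$, and is isolated if $E$ is compact. Distances refer to a metric $\operatorname{dist}$ on $E_\Delta:=E\cup\{\Delta\}$. The group $\Hom(E)$ of homeomorphisms of $E$ carries the topology of uniform convergence on $E_\Delta$.

By a theorem of Lamperti \cite{La}, a positive Markov process with the scaling property becomes exactly invariant under dilations after a time change, so that its logarithm becomes a L\'evy process. The Lamperti--Kiu representation \cite{Kiu,CPR,ACGZ1} does the same on $\R^d\setminus\{0\}$.

V\'echambre \cite{V} posed the problem of finding the Markov processes that are self-similar for general changes of space and time. He considered relations $X_y\law f_y(X_{y_0}(c_y\,\cdot))$, $y\in E$, with homeomorphisms $f_y$ and constants $c_y$. When these are smooth and $X_{y_0}$ has full support and a discrete group of symmetries, he showed that $E$ is a Lie group and that $X$ is a time-changed L\'evy process on it. He made this explicit in dimensions $1$ and $2$.

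The most general time changes that respect the Markov property are random, and are given by additive functionals. They cannot be avoided in L\'evy's conformal invariance, nor in the inversion of stable processes \cite{BZ,ACGZ2}. Symmetry groups of this kind were introduced by Glover and Mitro \cite{GlM}. Glover \cite{Gl} obtained a Lamperti type representation when a simply transitive group of symmetries is given, and Liao \cite{Li1} when a transitive group with compact stabilizers is given. In these representation theorems the size of the group is a hypothesis. In the present paper we determine it, and we find the processes for which such a representation breaks down.

\subsection{Self-similarity up to time change}

A \textit{clock} is a continuous additive functional $A$ that is finite and strictly increasing on $[0,\zeta)$. The Markov process $X(A^{-1}(\cdot))$ is then called a \textit{time change} of $X$.

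Let $\UU$ be the family of open sets whose closure is compact and different from $E$. For $U\in\UU$ and Borel $B\subset E$ put
\[ \tau_U:=\inf\{t\ge0:X(t)\notin U\},\qquad H_U(x,B):=\PP_x\big(\tau_U<\infty,\ X(\tau_U)\in B\big). \]
We call the $H_U$ the \textit{exit kernels}. They satisfy $H_U(x,\cdot)=\delta_x$ for $x\notin U$, and $H_WH_U=H_U$ for $W\subset U$.

\begin{defi}[conformal and Kelvin groups]\label{def}
The \textbf{conformal group} $\Conf(X)$ consists of the $g\in\Hom(E)$ such that the Markov process $g(X)$ is a time change of $X$. Equivalently (Lemma \ref{bgm}),
\begin{equation}\label{conf}
H_{gU}\phi(gx)=H_U(\phi\circ g)(x)
\end{equation}
for all $U\in\UU$, $x\in E$ and Borel $\phi\ge0$. The \textbf{Kelvin group} $\Kel(X)$ consists of the $g\in\Hom(E)$ that admit a continuous function $k:E\to(0,\infty)$, called a \textbf{weight} of $g$, such that for all $U,x,\phi$
\begin{equation}\label{kel}
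H_{gU}\phi(gx)=\frac{H_U(k\cdot\phi\circ g)(x)}{k(x)}.
\end{equation}
We say that $X$ is \textbf{self-similar up to time change} if $\Conf(X)$ is transitive on $E$.
\end{defi}

Relation \eqref{kel} says that $g^{-1}(X)$ is a time change of the Doob transform $X^k$. For an involution $g$ it is essentially the inversion property of \cite{ACGZ2}. The pairs $(g,k)$ form a group for the law $(g,k)(g',k')=(gg',\,k'\cdot k\circ g')$, and $\Conf(X)\subset\Kel(X)$.

The next two assumptions are in force throughout. They concern the process only, and they are not affected by time changes.

\begin{as}[irreducibility, polar points]\label{A1}
From any starting point, $X$ visits any non-empty open set with positive probability. For all $x,y\in E$, $\PP_x(X(t)=y\text{ for some }t>0)=0$.
\end{as}

\begin{as}[strong Feller property]\label{A2}
For each $U\in\UU$, the map $x\mapsto H_U(x,\cdot)$ is continuous on $U$ in total variation.
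\end{as}

Every Feller process with a strong Feller resolvent satisfies Assumption \ref{A2} (Lemma \ref{feller}). For the Kelvin group, and only for it, we need one more condition.

\begin{as}[Harnack inequality]\label{A3}
For each $z\in E$ there is $C<\infty$ with the following property. If $z\in U\in\UU$, then $H_U(x,\cdot)\le C\,H_U(x',\cdot)$ for all $x,x'$ in some neighborhood of $z$, which may depend on $U$.
\end{as}

\textbf{Convention.} The letter $G$ denotes either $\Conf(X)$ or $\Kel(X)$. In the second case Assumption \ref{A3} is understood to hold.

\subsection{General results}

A closed subgroup $\Gamma$ of $\Hom(E)$ acts \textit{properly} if $\{g\in\Gamma:gK\cap K\neq\emptyset\}$ is compact for every compact $K\subset E$. A \textit{contraction} is a homeomorphism $\gamma$ whose powers $\gamma^n$ converge, locally uniformly, to a point of $E$. Our first two results do not require transitivity.

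\begin{theo}[Rigidity]\label{rigid}
$G$ is a closed and locally compact subgroup of $\Hom(E)$, and exactly one of the following holds.
\begin{itemize}
\item[(a)] $G$ acts properly.
\item[(b)] $E$ is not compact and $G$ contains a contraction.
\item[(c)] $E$ is compact and $G$ is a non-compact convergence group: any sequence in $G$ with no limit point has a subsequence $(g_n)$ such that $g_n\to b$ locally uniformly on $E\setminus\{a\}$, for some $a,b\in E$.
\end{itemize}
If $E$ is a topological manifold of dimension $d$, it is homeomorphic to $\R^d$ in case (b) and to $S^d$ in case (c).
\end{theo}

\begin{theo}[Lamperti representation]\label{lamp}
Let $\Gamma$ be a closed subgroup of $\Conf(X)$ that acts properly. Then $X$ is a time change of a Markov process $Y$ such that
\[ g(Y_x)\law Y_{gx}\qquad\text{for all }g\in\Gamma,\ x\in E. \]
In particular, if $E$ is a manifold other than $\R^d$ or $S^d$, this holds with $\Gamma=\Conf(X)$.
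\end{theo}

These statements are the analogue, for Markov processes, of the Lichnerowicz conjecture proved by Obata and Ferrand \cite{Ob,Fe}; see also \cite{Sc}. That theorem says that the conformal group of a Riemannian manifold preserves a metric of the conformal class, unless the manifold is conformal to the Euclidean space or the round sphere. Here clocks take the place of metrics. There is no differential structure, and the process may jump and need not be reversible.

\subsection{Explicit results in the transitive case}

If $K$ is a compact subgroup of a Lie group $\Gamma$, a \textit{L\'evy process on $\Gamma/K$} is a $\Gamma$-invariant Feller process. It is the projection of a L\'evy process on $\Gamma$ \cite[Theorem 2.2]{Li2}. A left L\'evy process $Y$ on a simply connected nilpotent Lie group is \textit{semistable} if, started at the neutral element, it satisfies $\gamma(Y)\law Y(c\,\cdot)$ for some contracting automorphism $\gamma$ and some $c>0$. By a \textit{Cauchy process} we mean a symmetric Cauchy process on $\R$ plus a constant drift.

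\begin{theo}[Classification]\label{class}
Let $E$ be a topological manifold and let $X$ be self-similar up to time change. Then $G=\Conf(X)$ is a Lie group and, up to a homeomorphism of the state space, exactly one of the following holds.
\begin{itemize}
\item[(i)] $E=G/K$ with $K$ compact, and $X$ is a time change of a L\'evy process on $G/K$, possibly killed at an independent exponential time.
\item[(ii)] $E$ is a simply connected nilpotent Lie group $N$, and $X$ is a time change of a semistable L\'evy process $Y$ on $N$. Moreover $G=N\rtimes H$, where $H$ is the group of automorphisms $a$ of $N$ such that $a(Y)\law Y(c\,\cdot)$ for some $c>0$.
\item[(iii)] $E=\mathbb{C}\cup\{\infty\}$, $G\supset PSL_2(\mathbb{C})$, and on $\mathbb{C}$ the process $X$ is a time change of planar Brownian motion.
\item[(iv)] $E=\R\cup\{\infty\}$, $G\supset PSL_2(\R)$, and on $\R$ the process $X$ is a time change of a Cauchy process.
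\end{itemize}
Conversely, if $X$ is a time change of a process of one of these four kinds, then it is self-similar up to time change.
\end{theo}

So the M\"obius invariance of planar Brownian motion and of the Cauchy processes has no counterpart in any dimension, even among jump processes. Counterparts do appear when Doob transforms are allowed.

To describe them, recall that the boundary of a rank one symmetric space of non-compact type is a sphere $N\cup\{\infty\}$, where $N$ is the nilpotent Iwasawa group. In the identity component of the isometry group, the stabilizer of $\infty$ is $N\rtimes(M\times\{\delta_r\}_{r>0})$. Here $M$ is a compact group of automorphisms of $N$, and the dilation $\delta_r$ acts on $N/[N,N]$ as multiplication by $r$. For real hyperbolic spaces $N=\R^d$ and $M=SO(d)$. For all the others the boundary has odd dimension.

\begin{theo}[Kelvin transforms]\label{kelvin}
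Let $E$ be a topological manifold of dimension $d$, let Assumption \ref{A3} hold, and suppose that $G=\Kel(X)$ is transitive. Then $G$ is a Lie group. If it does not act properly, one of the following holds.
\begin{itemize}
\item[(i)] $E$ is a simply connected nilpotent Lie group, and $X^h$ is a time change of a semistable L\'evy process for some continuous harmonic function $h>0$.
\item[(ii)] $E$ is the boundary $N\cup\{\infty\}$ of a rank one symmetric space, and $G$ has index at most $2$ in its isometry group. For some continuous harmonic function $h>0$ on $N$, the process $X^h$ is a time change of an $M$-invariant L\'evy process $Y$ on $N$ such that $\delta_r(Y)\law Y(r^\alpha\,\cdot)$ for all $r>0$, where $\alpha\in(0,2]$.
\end{itemize}
In case (ii), if $N=\R^d$ with $d\ge2$, which is automatic when $d$ is even, then $Y$ is the isotropic $\alpha$-stable process.
\end{theo}

For ordinary L\'evy processes we obtain a theorem of Liouville type.

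\begin{coro}\label{liouville}
Let $X$ be an irreducible L\'evy process on $\R^d$, $d\ge2$, with an absolutely continuous resolvent. If a homeomorphism $f$ of $\R^d$ maps $X$ to a time change of a L\'evy process, then $f$ is affine.
\end{coro}

\subsection{Sketch of proof and organization of the paper}

\textit{In Section \ref{sec2}} we collect properties of the exit kernels and show that $G$ is closed.

\textit{Section \ref{sec3}} is the core of the paper. We show that if a sequence of symmetries fails to be equicontinuous at one point, then its inverses collapse the whole space, except possibly one point. This dynamical picture comes from quasiconformal geometry \cite{Fe,GM}, where it rests on capacity estimates for continua. No such estimates are available here, since continua may be polar. We use instead the exponential cost of making many round trips between two sets, which neither time changes nor Doob transforms can alter.

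\textit{In Section \ref{sec4}} we build an invariant clock by averaging over the group, as one does for metrics in conformal geometry. For transitive groups this step is essentially the result of \cite{Gl,Li1}.

\textit{In Section \ref{sec5}} we show how a contraction produces a nilpotent group and a semistable process.

\textit{In Section \ref{sec6}} we prove the results stated above, and \textit{Section \ref{sec7}} contains three technical lemmas.

\subsection{Some examples and particular cases}

Assumptions \ref{A1} and \ref{A2} hold for the L\'evy processes of Corollary \ref{liouville}, by Lemma \ref{feller} and \cite[\S\S41--43]{Sa}. All three assumptions hold for smooth elliptic diffusions in dimension $d\ge2$ and for isotropic stable processes with $\alpha\le d$. For $\alpha<d$, the process on $S^d$ with Green function $|x-y|^{\alpha-d}$ has all M\"obius maps in its Kelvin group; this is the Riesz--Bogdan--\.Zak transform \cite{BZ}. The processes of \cite{V} that satisfy our two assumptions are self-similar up to time change (Remark \ref{onepoint}).

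Theorems \ref{rigid} and \ref{class} fail without either standing assumption. Uniform motion on the circle is irreducible and satisfies Assumption \ref{A2}, but it hits points. Its conformal group contains all orientation-preserving homeomorphisms.

Next, take $A\in SL_3(\mathbb{Z})$ with characteristic polynomial $x^3-x-1$. It acts as a similarity on a plane that is dense in the torus $\R^3/\mathbb{Z}^3$. Brownian motion along the translates of this plane satisfies Assumption \ref{A1} but not Assumption \ref{A2}. Its conformal group contains $A$ and the translations, so it is transitive and not compact, although the torus is not a sphere.

We do not treat processes that hit points. We also do not determine which stable processes occur in Theorem \ref{kelvin}(ii) when $d=1$ or $N$ is not abelian.

\section{Exit kernels and closedness of the group}\label{sec2}

\begin{lemme}\label{paths}
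Let $x\in E$.
\begin{itemize}
\item[(i)] If $b\in E\setminus\{x\}$, then $\PP_x$-a.s.\ the closure of $X([0,t])$ avoids $b$ for all $t<\infty$. It avoids $\Delta$ for all $t<\zeta$.
\item[(ii)] For every neighborhood $V$ of $x$, we have $H_W(x,V)\to1$ as the neighborhood $W\in\UU$ shrinks to $x$.
\end{itemize}
\end{lemme}

\begin{proof}
The entrance times in the balls $B(b,1/j)$ increase to a time $T$. By quasi-left-continuity $X(T)=b$ on $\{T<\infty\}$, so $T=\infty$. For $\Delta$ the same argument gives $T\ge\zeta$. For (ii), note that $X(t)\ne x$ for all $t>0$. Hence $\tau_W\to0$, and we conclude by right-continuity.
\end{proof}

For $\WW\subset\UU$, a \textit{$\WW$-chain} is a kernel $Q=H_{W_1}\cdots H_{W_m}$ with $m\ge0$ and $W_i\in\WW$. It gives the position of the process after it has successively exited $W_1,\dots,W_m$.

\begin{lemme}\label{chain}
Let $b\in E_\Delta$ and let $\WW\subset\UU$ be a base for the topology of $E\setminus\{b\}$. Let $K\subset E\setminus\{b\}$ be compact and let $O$ be a non-empty open set. There is a finite sum $R$ of $\WW$-chains such that $\inf_{x\in K}R(x,O)>0$.
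\end{lemme}

\begin{proof}
We may assume that $\WW$ is countable. Fix $x\in K$. With positive $\PP_x$-probability there is $t>0$ such that $X(t)\in O\setminus\{x\}$ and the closure $L$ of $X([0,t])$ is a compact subset of $E\setminus\{b\}$. Consider such a path. Cover $L$ by finitely many members of $\WW$ so that exactly one of them contains $X(t)$, and so that this one lies in $O\setminus\{x\}$. Let $r$ be a Lebesgue number of the cover.

Cut the path into steps as follows. At the current position $p$, choose a member of the cover that contains $B(p,r)\cap L$, and wait for the exit from it. As the path is c\`adl\`ag, finitely many steps are completed by time $t$. The step in progress at time $t$ uses the set that contains $X(t)$. So it starts in $O$ and it is not the first step.

There are countably many chains. Therefore one of them, $Q=H_{W_1}\cdots H_{W_m}$ with $m\ge1$ and $x\in W_1$, satisfies $Q(x,O)>0$. By Assumption \ref{A2}, $Q(\cdot,O)$ is bounded away from $0$ near $x$. We conclude by compactness of $K$.
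\end{proof}

\begin{lemme}\label{exit}
Let $U\in\UU$. Then $\tau_U<\infty$ a.s. Let $U_n\subset U$ be open sets such that each compact subset of $U$ lies in $U_n$ for large $n$, and let $x_n\to x\in U$. Then $H_{U_n}\phi(x_n)\to H_U\phi(x)$ for all $\phi\in C_c(E)$.
\end{lemme}

\begin{proof}
Lemma \ref{chain} with $K=\overline U$ and $O=E\setminus\overline U$ gives $\inf_y\PP_y(\tau_U<\infty)>0$. L\'evy's zero-one law then yields $\tau_U<\infty$ a.s.

Let $W\in\UU$ satisfy $x\in W$ and $\overline W\subset U$. For large $n$ we have $H_{U_n}=H_WH_{U_n}$, so by Assumption \ref{A2} we may take $x_n=x$. Let $V_j\uparrow U$ be open sets with $\overline{V_j}\subset U$, and let $T=\lim\tau_{V_j}$. By quasi-left-continuity $X(\tau_{V_j})\to X(T)$. Hence $T=\tau_U$, and either $\tau_{V_j}=\tau_U$ for some $j$ or $X$ is continuous at $\tau_U$. For each $j$ we have $\tau_{V_j}\le\tau_{U_n}\le\tau_U$ when $n$ is large. In both cases $X(\tau_{U_n})\to X(\tau_U)$.
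\end{proof}

\begin{prop}\label{closed}
Fix $o\in E$. Each $g\in G$ has a unique weight $k_g$ with $k_g(o)=1$. The group $G$ is closed in $\Hom(E)$, and $g\mapsto k_g$ is continuous for locally uniform convergence.
\end{prop}

\begin{proof}
The ratio $r$ of two weights of $g$ satisfies $r(y)=r(x)$ for $H_U(x,\cdot)$-almost all $y$, for all $U$ and $x$. The same then holds for every chain in place of $H_U$. By Lemma \ref{chain} and continuity, $r$ is constant.

Let $g_n\in G$ converge to $g\in\Hom(E)$, and put $k_n=k_{g_n}$. We claim that $(\log k_n)$ is locally bounded and equicontinuous. If $G=\Conf(X)$ then $k_n=1$, so suppose that $G=\Kel(X)$.

Let $x\in V\in\UU$ and $0<\epsilon<1/2$. Choose an open neighborhood $V'$ of $gx$ with closure in $gV$. By Lemma \ref{paths}(ii) and Assumption \ref{A2}, there are open sets $gx\in W'\subset W\subset V'$ with $H_W(\cdot,V')\ge1-\epsilon$ on $W'$. Choose $U\in\UU$ with $x\in U$ and $g\overline U\subset W'$. For large $n$ we have $g_nU\subset W'$ and $V'\subset g_nV$. A path that exits $W$ into $V'$ also exits $g_nU$ into $V'$. Thus $H_{g_nU}(\cdot,g_nV)\ge1-\epsilon$ on $g_nU$, and \eqref{kel} gives
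\begin{equation}\label{almost}
(1-\epsilon)k_n\le H_U(k_n\one_V)\le k_n\quad\text{on }U.
\end{equation}
By Assumption \ref{A3}, the oscillation of $\log k_n$ on some neighborhood of $x$ is bounded uniformly in $n$. Since $E$ is connected and $k_n(o)=1$, the sequence $(\log k_n)$ is locally bounded. By Assumption \ref{A2} the functions $H_U(k_n\one_V)$ are then equicontinuous at $x$. As $\epsilon$ is arbitrary, \eqref{almost} proves the claim.

Along a subsequence, $k_n$ therefore converges locally uniformly to a continuous $k>0$. Let $x\in U\in\UU$ and $\phi\in C_c(E)$, and put $U_n=U\cap g_n^{-1}gU$. Lemma \ref{exit} applies to $U_n\subset U$ and to $g_nU_n\subset gU$, and $k_n\cdot\phi\circ g_n\to k\cdot\phi\circ g$ uniformly. Passing to the limit in \eqref{kel} written for $g_n$ and $U_n$, we get \eqref{kel} for $(g,k)$ and $U$. So $g\in G$ and $k=k_g$. By uniqueness the whole sequence $k_n$ converges to $k_g$.
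\end{proof}

\begin{remarque}\label{onepoint}
Suppose that, for a single point $o$, the processes $g(X_o)$ and $X_{go}$ have the same law up to a reparametrization of time. Then \eqref{conf} holds for $Q(o,\cdot)$-almost all $x$, for every chain $Q$. Such points are dense by Lemma \ref{chain}, and for bounded $\phi$ both sides of \eqref{conf} are continuous on $U$. Hence $g\in\Conf(X)$. This applies to the maps $f_y$ of \cite{V}.
\end{remarque}

\section{Sequences of symmetries}\label{sec3}

We say that a sequence $(g_n)$ in $G$ \textit{explodes at} $z\in E$ if there are $x_n\to z$, $x_n'\to z$ and $y\in E$ such that
\[ g_nx_n\to y\qquad\text{and}\qquad\liminf_n\operatorname{dist}(g_nx_n',y)>0. \]
Every subsequence then explodes at $z$ as well.

Given $b$ and $\WW$ as in Lemma \ref{chain}, we call a sequence of Borel sets $(A_n)$ \textit{substantial} if it has two properties. First, the $A_n$ lie in a fixed compact subset of $E\setminus\{b\}$. Second, there are a $\WW$-chain $Q$, a non-empty open set $O$ and $\delta>0$ such that $Q(\cdot,A_n)\ge\delta$ on $O$ for all large $n$.

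The first step converts the topological notion of explosion into this probabilistic one. It is the only place in this section where Assumption \ref{A3} is used directly.

\begin{lemme}\label{subst}
Suppose that $(g_n)$ explodes at $z$, and let $b$ and $\WW$ be as in Lemma \ref{chain}. Along a subsequence, there are balls $U_n$ centered at $z$ with radii tending to $0$, and a substantial sequence $A_n\subset g_nU_n$.
\end{lemme}

\begin{proof}
By local connectedness, $x_n$ and $x_n'$ lie in connected sets that shrink to $z$. For every small $r>0$, the images of these sets under $g_n$ eventually meet the sphere of center $y$ and radius $r$. Choose two such radii, different from $\operatorname{dist}(y,b)$ and smaller than $\operatorname{dist}(y,\Delta)$. Along a subsequence we obtain points $x_n^1,x_n^2\to z$ whose images $y_n^i:=g_nx_n^i$ converge to distinct points $y^1,y^2\in E\setminus\{b\}$. Let $V_1,V_2$ be disjoint open neighborhoods of $y^1,y^2$ with compact closures in $E\setminus\{b\}$.

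Choose balls $U_n\ni x_n^1,x_n^2$ centered at $z$, with radii tending to $0$ so slowly that
\[ \|H_{U_n}(x_n^1,\cdot)-H_{U_n}(x_n^2,\cdot)\|\to0. \]
If $G=\Kel(X)$, we also require each of these two measures to be at most $C$ times the other. Put $D_n=g_nU_n$ and $p_{ij}=H_{D_n}(y_n^i,V_j)$.

If $G=\Conf(X)$, then \eqref{conf} gives $p_{11}+p_{22}\le p_{21}+p_{22}+o(1)\le1+o(1)$. If $G=\Kel(X)$, the denominators in \eqref{kel} are the same in $p_{11}p_{22}$ and in $p_{12}p_{21}$, so that
\[ p_{11}p_{22}\le C^2p_{12}p_{21}\le C^2(1-p_{11})(1-p_{22}). \]
In both cases $\min(p_{11},p_{22})$ stays away from $1$. After passing to a subsequence and possibly exchanging the indices, we have $p_{11}\le1-3\epsilon$ for some $\epsilon>0$.

By Lemma \ref{paths}(ii), choose $W\in\WW$ with $y^1\in W\subset V_1$ and $H_W(y^1,V_1)>1-\epsilon$. Put $A_n=V_1\cap D_n$. If $X(\tau_W)\in V_1\setminus D_n$, then $\tau_{D_n}\le\tau_W$, and hence $X(\tau_{D_n})\in V_1$. Therefore, for large $n$,
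\[ H_W(y_n^1,A_n)\ge H_W(y_n^1,V_1)-p_{11}\ge2\epsilon. \]
By Assumption \ref{A2}, $H_W(\cdot,A_n)\ge\epsilon$ on a fixed neighborhood of $y^1$ for large $n$.
\end{proof}

The second step says that the process is unlikely to leave a point and come back very close to it within a bounded number of exits. Since $X$ may be recurrent, we must rule out exits from sets that are too large.

\begin{lemme}\label{return}
Let $z\in V\in\UU$ and $\mu=H_V(z,\cdot)$. Call $D\in\UU$ \emph{light} if $\mu(D)\le2/3$. Let $m\ge1$, and let $U_n$ be balls centered at $z$ with radii tending to $0$. Then
\[ \sup\ \big(Q\,\one_{E\setminus V}\,Q'\big)(x,U_n)\longrightarrow0, \]
where the supremum is over $x\in U_n$ and over all chains $Q,Q'$ made of at most $m$ light sets each.
\end{lemme}

\begin{proof}
Let $\sigma$ be the time at which all the successive exits prescribed by $Q$ and then $Q'$ are completed. It is enough to bound the probability that $X$ visits $U_n$ during $[\tau_V,\sigma]$.

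By Assumption \ref{A2}, $z$ has an open neighborhood $V'$ with $\overline{V'}\subset V$ such that $H_V(x,D)\le3/4$ for all $x\in\overline{V'}$ and all light $D$. We may assume $U_n\subset V'$. Put $S_0=0$. Let $T_j$ be the first exit time from $V$ after $S_j$, and let $S_{j+1}$ be the first entrance time in $V'$ after $T_j$. By Lemma \ref{exit}, $T_j$ is finite when $S_j$ is.

On $\{S_j<\sigma\}$, the exit from some light set $D$ is in progress at time $S_j$, and $D$ is determined by the past. With conditional probability at least $1/4$ we have $X(T_j)\notin D$, and this exit is then completed during $(S_j,T_j]$. These intervals are disjoint and there are at most $2m$ exits. Hence $\sum_j\PP_x(S_j<\sigma)\le8m$, and so $\PP_x(S_\ell<\sigma)\le8m/\ell$ for every $\ell\ge1$.

On $\{\sigma\le S_\ell\}$, a visit to $U_n$ during $[\tau_V,\sigma]$ occurs in one of the intervals $[S_j,T_j]$ with $1\le j\le\ell$ and $S_j<\infty$. By the Markov property at $\tau_V$, the probability of a visit during these intervals has the form $H_VF_n(x)$, where $0\le F_n\le1$ and $F_n$ does not depend on $Q,Q'$. The union of the intervals is a.s.\ bounded, so $F_n\to0$ pointwise on $E\setminus V$ by Lemma \ref{paths}(i). Thus $H_VF_n(z)\to0$, and $\sup_{U_n}H_VF_n\to0$ by Assumption \ref{A2}. Let $n\to\infty$ and then $\ell\to\infty$.
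\end{proof}

\begin{prop}\label{key}
Suppose that $(g_n)$ explodes at $z$. Then:
\begin{itemize}
\item[(i)] every $y\in E$ is the limit of points $y_n$ such that $g_n^{-1}y_n\to z$;
\item[(ii)] no subsequence of $(g_n)$ explodes at a point other than $z$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that (i) or (ii) fails. After passing to a subsequence, there is $V\in\UU$ containing $z$ such that one of two things happens. Either a fixed non-empty open set $O$ lies in $g_n(E\setminus V)$ for all $n$, or $(g_n)$ explodes at a point $z'\notin\overline V$.

Let $\mu=H_V(z,\cdot)$. Along a further subsequence, the image measures $(g_n)_*\mu$ converge weakly to a measure $\nu$ on $E_\Delta$ of mass at most $1$. Choose $b\in E_\Delta$ such that $\nu(\{y\})\le1/2$ for all $y\ne b$, and put
\[ \WW=\{W\in\UU:\ b\notin\overline W,\ \nu(\overline W)<2/3\}. \]
This is a base of $E\setminus\{b\}$. For each $W\in\WW$, the set $g_n^{-1}W$ is light for large $n$.

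Along a further subsequence there are substantial sequences
\[ A_n\subset g_nU_n\qquad\text{and}\qquad B_n\subset g_n(E\setminus V), \]
where the balls $U_n$ shrink to $z$. The first is given by Lemma \ref{subst}. For the second we take a fixed small ball with compact closure in $O\setminus\{b\}$, or we apply Lemma \ref{subst} at $z'$.

Let $K\subset E\setminus\{b\}$ be a compact set that contains all the $A_n$ and $B_n$. By Lemma \ref{chain} there are a finite sum $R$ of $\WW$-chains and $\delta>0$ such that $R(\cdot,A_n)\ge\delta$ and $R(\cdot,B_n)\ge\delta$ on $K$ for large $n$. Consider the round trip kernel
\[ \Pi_n=R\,\one_{B_n}R\,\one_{A_n}. \]
It is carried by $A_n$ and $\Pi_n1\ge\delta^2$ on $A_n$. Hence $\Pi_n^j1\ge\delta^{2j}$ on $A_n$ for all $j\ge1$.

Let $\Pi_n'$ be the kernel obtained from $\Pi_n$ by replacing each set that occurs in it by its preimage under $g_n$. Only finitely many members of $\WW$ occur in $R$, so their preimages are all light for large $n$. The kernel $\Pi_n'$ is carried by $U_n$, and Lemma \ref{return} gives $\epsilon_n:=\sup_{U_n}\Pi_n'1\to0$.

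Let $k_n$ be a weight of $g_n$ and let $x\in g_n^{-1}A_n$. Iterating \eqref{kel}, we obtain
\[ \delta^{2j}\le\Pi_n^j1(g_nx)=\frac{(\Pi_n')^jk_n(x)}{k_n(x)}\le\epsilon_n^j\,\frac{\sup_{U_n}k_n}{k_n(x)}. \]
The last ratio is finite. Taking $j$-th roots and letting $j\to\infty$ with $n$ fixed gives $\delta^2\le\epsilon_n$ for all large $n$. This is a contradiction.
\end{proof}

The rest of this section is topological.

\begin{lemme}\label{collapse}
Suppose that $(g_n)$ explodes at $a$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $E$ is not compact and $g_n^{-1}\to a$ locally uniformly on $E$.
\item[(ii)] $E$ is compact and there is $b\in E$ such that $g_n^{-1}\to a$ locally uniformly on $E\setminus\{b\}$ and $g_n\to b$ locally uniformly on $E\setminus\{a\}$.
\end{itemize}
\end{lemme}

\begin{proof}
Put $f_n=g_n^{-1}$. By Proposition \ref{key}(i), if $f_n$ fails to converge to $a$ uniformly on a compact set $K$, then a subsequence of $(f_n)$ explodes at a point of $K$. If this never happens, then $f_n\to a$ locally uniformly, and $E$ is not compact because the $f_n$ are onto.

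Otherwise, pass to a subsequence such that $(f_n)$ explodes at some $b\in E$. By Proposition \ref{key}(ii) applied to $(f_n)$ and the observation above, $f_n\to a$ locally uniformly on $E\setminus\{b\}$. The roles of $g_n$ and $f_n$ are now symmetric, so $g_n\to b$ locally uniformly on $E\setminus\{a\}$.

Let $U$ and $V$ be relatively compact open neighborhoods of $a$ and $b$. For large $n$ we have $\partial V\subset g_nU$ and $\partial(g_nU)\subset V$. So $V\cup g_nU$ is open and compact, and it equals $E$ by connectedness.
\end{proof}

\begin{prop}\label{tricho}
Let $(g_n)$ be a sequence in $G$ such that $g_nK\cap K\ne\emptyset$ for a fixed compact set $K$. Then a subsequence satisfies one of the following.
\begin{itemize}
\item[(1)] It converges in $G$.
\item[(2)] $E$ is not compact, and $g_n$ or $g_n^{-1}$ converges locally uniformly to a point of $E$.
\item[(3)] $E$ is compact, and the convergences of Lemma \ref{collapse}(ii) hold for some $a,b\in E$.
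\end{itemize}
Moreover, $G$ is locally compact.
\end{prop}

\begin{proof}
By Lemma \ref{collapse} we may assume that no subsequence of $(g_n)$ or of $(g_n^{-1})$ explodes. Both sequences are then equicontinuous as maps from $E$ to $E_\Delta$, because of any two distinct points of $E_\Delta$ one lies in $E$. Along a subsequence, $g_n\to g$ and $g_n^{-1}\to f$ locally uniformly, for some continuous $g,f:E\to E_\Delta$. The open set $\Omega=g^{-1}(E)$ is not empty by the hypothesis on $K$, and $f(g(x))=x$ for $x\in\Omega$.

Suppose that $\Omega$ has a boundary point $z\in E$. Then $g_mz\to\Delta$, so we can choose $m(n)\ge n$ such that $u_n:=g_n^{-1}g_{m(n)}\in G$ satisfies $u_nz\to\Delta$. For $x\in\Omega$ we have $u_nx\to f(g(x))=x$. A diagonal choice gives $z_n\to z$ with $u_nz_n\to z$, so $(u_n)$ explodes at $z$. By Lemma \ref{collapse}, along a subsequence $u_n^{-1}\to z$ locally uniformly outside at most one point. For every other $x\in\Omega$ this gives $x=u_n^{-1}(u_nx)\to z$, which is absurd.

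Hence $\Omega=E$, and likewise $f^{-1}(E)=E$. So $g$ and $f$ are inverse homeomorphisms of $E$, and $g_n\to g$ in $\Hom(E)$. By Proposition \ref{closed}, $g\in G$.

Finally, let $K_1,K_2,K_3$ be disjoint compact neighborhoods of three points $x_1,x_2,x_3$. The set $\{g\in G:gx_i\in K_i,\ i=1,2,3\}$ is a closed neighborhood of the identity. No sequence in it satisfies (2) or (3), so it is compact.
\end{proof}

\section{Construction of an invariant clock}\label{sec4}

We use the theorem of \v{S}ur and Meyer \cite[Chapter IV, \S\S2--3]{BG}. Let $p$ be a bounded excessive function of a standard process $Z$, and suppose that $\EE_xp(Z(T_n))\to\EE_xp(Z(T))$ whenever stopping times $T_n$ increase to $T$, with the conventions $Z(\infty)=\Delta$ and $p(\Delta)=0$. Then $p(x)=\EE_xA(\infty)$ for a unique continuous additive functional $A$.

\begin{prop}\label{clock}
Let $Z$ be $X$, or its Doob transform $X^h$ by a continuous excessive function $h>0$. Let $\Gamma$ be a closed subgroup of $\Hom(E)$ that acts properly, and suppose that the exit kernels of $Z$ satisfy \eqref{conf} for all $g\in\Gamma$. Then $Z$ has a time change $Y$ such that $g(Y_x)\law Y_{gx}$ for all $g\in\Gamma$ and $x\in E$.
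\end{prop}

\begin{proof}
In this proof, expectations and exit times refer to $Z$. By Lemma \ref{rho} there is $\rho>0$ such that $\EE_x\int_0^{\tau_U}\rho(Z(t))\,dt$ is bounded in $x$ for each $U\in\UU$. The function given there for $X$ also works for $X^h$, since $h$ and $1/h$ are bounded on $U$.

As the action is proper, there is a continuous $\chi\ge0$ that vanishes identically on no orbit, and such that $\{g\in\Gamma:gK\cap\operatorname{supp}\chi\neq\emptyset\}$ is compact for every compact $K$ \cite[Chapter VII, \S2]{Bou}. Put $\psi=\chi\rho$ and let $dg$ be a right Haar measure on $\Gamma$. For $U\in\UU$ define
\[ p_U^g(x)=\EE_{gx}\int_0^{\tau_{gU}}\psi(Z(t))\,dt,\qquad p_U(x)=\int_\Gamma p_U^g(x)\,dg. \]
The function $p_U^g(x)$ is jointly measurable, and it vanishes for $g$ outside a compact set. Locally in $g$, the sets $gU$ lie in one member of $\UU$. Hence $p_U$ is bounded. By right invariance of $dg$,
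\begin{equation}\label{pinv}
p_{gU}(gx)=p_U(x),\qquad g\in\Gamma.
\end{equation}

By Lemma \ref{bgm}, for each $g\in\Gamma$ the process $g^{-1}(Z)$ is the time change of $Z$ by some clock $A^g$. Therefore $p_U^g(x)=\EE_x\int_0^{\tau_U}\psi(gZ(t))\,dA^g(t)$. By the strong Markov property and Fubini's theorem, for any stopping time $S\le\tau_U$,
\begin{equation}\label{pot}
p_U(x)-\EE_xp_U(Z(S))=\int_\Gamma\EE_x\Big[\int_0^S\psi(gZ(t))\,dA^g(t)\Big]dg.
\end{equation}
The integrand equals $p_U^g(x)-\EE_xp_U^g(Z(S))$, so no measurable choice of the $A^g$ is needed.

The right-hand side of \eqref{pot} is non-negative. By dominated convergence it tends to $0$ as $S\downarrow0$, and it is continuous along increasing sequences of stopping times. The theorem of \v{S}ur and Meyer thus applies to $Z$ killed at $\tau_U$. It gives a unique continuous additive functional $A_U$ of this killed process with $\EE_xA_U(\tau_U)=p_U(x)$, and $\EE_xA_U(S)$ equals \eqref{pot}.

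For $W\subset U$, taking $S=\tau_W$ gives $\EE_xA_U(\tau_W)=p_W(x)$. By uniqueness $A_U=A_W$ on $[0,\tau_W]$. So the $A_U$ are consistent. For $t<\zeta$, the interval $[0,t]$ is covered by finitely many successive exits from members of $\UU$ (see the proof of Lemma \ref{bgm}). Adding the corresponding increments defines a continuous additive functional $A$ of $Z$ that is finite on $[0,\zeta)$ and equals $A_U$ on $[0,\tau_U]$.

If $S>0$ $\PP_x$-a.s., then the integrand in \eqref{pot} is positive on the non-empty open set $\{g:\chi(gx)>0\}$. Hence $\inf\{t:A(t)>0\}=0$ a.s.\ from every starting point. By the Markov property $A$ is strictly increasing, so it is a clock.

Let $Y$ be the time change of $Z$ by $A$. Its mean exit time from $U$ is $p_U$. For $g\in\Gamma$, the process $g^{-1}(Y)$ has the same exit kernels as $Z$, so it is the time change of $Z$ by some clock $A'$. By \eqref{pinv}, $\EE_xA'(\tau_U)=p_{gU}(gx)=p_U(x)$ for all $x$ and $U$. By uniqueness $A'=A$, which is the required invariance.
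\end{proof}

\section{Relation with nilpotent groups}\label{sec5}

We rely on the following known results.
\begin{itemize}
\item[(G1)] A second countable locally compact group that acts continuously, faithfully and transitively on a connected manifold is a Lie group. This goes back to Montgomery and Zippin; see \cite[Theorem B]{HK}.
\item[(G2)] Let $\theta$ be an automorphism of a Lie group $L$. Then $C(\theta):=\{g:\theta^n(g)\to e\}$ is a simply connected nilpotent analytic subgroup. Its Lie algebra is the sum of the generalized eigenspaces of $d\theta$ for the eigenvalues of modulus less than $1$ \cite{Si}. If $K$ is a compact subgroup with $\theta(K)=K$, then $\{g:\theta^n(g)K\to K\text{ in }L/K\}=C(\theta)K$ \cite{HS}.
\item[(G3)] Let a $\sigma$-compact, locally compact, non-compact group act continuously, faithfully and transitively, as a convergence group, on an infinite compact connected space. Then it is the group of isometries, or of orientation-preserving isometries, of a rank one symmetric space, and the action is the action on the boundary \cite[Theorem D]{CD}.
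\end{itemize}

\begin{prop}\label{nil}
Let $E$ be a manifold. Suppose that $G$ is transitive and contains a contraction $\gamma$, with fixed point $o$, and let $H$ be the stabilizer of $o$. Then:
\begin{itemize}
\item[(i)] $G=N\rtimes H$, where $N$ is a simply connected nilpotent Lie group that acts simply transitively on $E$;
\item[(ii)] for each $a\in H$, the set $\{\gamma^na\gamma^{-n}:n\ge0\}$ is relatively compact;
\item[(iii)] $G$ has a closed subgroup $G_1$ that acts properly and transitively, and every element of $G\setminus G_1$ has a fixed point.
\end{itemize}
\end{prop}

\begin{proof}
The space $E$ is not compact, and $G$ is a Lie group by (G1). Fix a compact neighborhood $B$ of $o$ and a point $x_0\ne o$. The set
\[ C=\{a\in H:\ ax_0\in\gamma^{-1}B\setminus\operatorname{int}B\} \]
is compact by Proposition \ref{tricho}. Indeed, in alternative (2) the limit would be $o$, whereas $ax_0$ stays in a compact subset of $E\setminus\{o\}$. For $a\in H$, let $n\in\mathbb{Z}$ be the largest integer with $\gamma^nax_0\notin B$. Then $\gamma^na\in C$. So $H=\langle\gamma\rangle C$.

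Thus $H$ has a cocompact discrete subgroup, and it is unimodular. Consequently $E=G/H$ carries a non-zero Radon measure $\lambda$ such that $\lambda(g\,\cdot)=\kappa(g)\lambda$, for a continuous homomorphism $\kappa:G\to(0,\infty)$ \cite[Chapter VII, \S2]{Bou}. This measure has full support and no atoms, so $\kappa(\gamma)<1$. From $H=\langle\gamma\rangle C$ we see that $\kappa(H)$ is closed and that $K:=H\cap\ker\kappa$ is compact.

The map $go\mapsto\kappa(g)\kappa(H)$ from $E$ to $(0,\infty)/\kappa(H)$ is continuous and $\gamma$-invariant, hence constant. This means that $G_1:=\ker\kappa$ is transitive. Its stabilizer $K$ is compact, so it acts properly.

Let $\theta$ be conjugation by $\gamma$. It preserves $G_1$ and $K$, and $\theta^n(g)o=\gamma^ngo\to o$ for every $g$. By (G2), $G_1=NK$ with $N=C(\theta)$. Let $g\in N\cap K$. The differential of $\theta^n(g)$ at $o$ tends to the identity and is conjugate to that of $g$, so the latter is unipotent. But $K$ preserves a Riemannian metric on the connected manifold $E$. So the differential of $g$ at $o$ is the identity, and $g$ is the identity. Hence $N$ is simply transitive, and $n\mapsto no$ is a diffeomorphism.

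For $a\in H$ we have $\theta^n(a)\in aK$, which proves (ii). It follows that $\theta^n(aga^{-1})\to e$ for $g\in N$. So $H$ normalizes $N$, which proves (i).

Identify $E$ with $N$, so that $H$ acts by automorphisms. Let $g=ua\notin G_1$, with $u\in N$ and $a\in H$. Replacing $g$ by its inverse if necessary, we may assume $\kappa(a)<1$. Then $a^j\in\gamma^{n_j}C$ with $n_j\to\infty$, so $a$ is a contracting automorphism and $a^j(u)\to o$ exponentially fast. Therefore $g^jo=u\,a(u)\cdots a^{j-1}(u)$ converges, and its limit is fixed by $g$.
\end{proof}

\begin{prop}\label{semist}
Let $E=N$ be a simply connected nilpotent Lie group with neutral element $o$. Suppose that $G$ contains the left translations and a closed group $H$ of automorphisms of $N$. Suppose also that $H$ contains a contraction $\gamma$, and that $\{\gamma^na\gamma^{-n}:n\ge0\}$ is relatively compact for each $a\in H$.

Then there is a continuous harmonic function $h>0$, equal to $1$ if $G=\Conf(X)$, such that $X^h$ is a time change of an unkilled L\'evy process $Y$ on $N$. There is a continuous homomorphism $c:H\to(0,\infty)$ such that $a(Y_o)\law Y_o(c(a)\,\cdot)$ for all $a\in H$.
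\end{prop}

\begin{proof}
\textit{Removing the weights.} If $G=\Conf(X)$, put $h=1$. Otherwise, let $\tilde N$ be the group of pairs $(u,k)$, where $u$ is a left translation and $k$ is one of its weights. By Proposition \ref{closed} it is a locally compact central extension of $N$ by $(0,\infty)$, hence a Lie group. The elements of $H$ fix $o$, so $a\mapsto\hat a:=(a,k_a)$ is a continuous homomorphism on $H$.

Conjugation by $\hat\gamma$ is an automorphism $\theta$ of $\tilde N$. It is trivial on $(0,\infty)$ and induces the contraction $\gamma$ on $N$. By (G2), $\hat N:=C(\theta)$ is a covering group of $N$, so it projects isomorphically onto $N$. Write its elements as $(u,\ell_u)$ with $u\in N$, and put $h(u)=1/\ell_u(o)$. The group law gives $\ell_u\cdot h\circ u=h$ for all $u$. So $h$ is fixed by $\hat N$ for the action $\phi\mapsto k\cdot\phi\circ g$ of pairs on functions, and by transitivity only its multiples are fixed.

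The compactness hypothesis shows that each $\hat a$ normalizes $\hat N$. Hence $k_a\cdot h\circ a$ is a multiple of $h$, and evaluating at $o$ shows that it equals $h$. By \eqref{kel}, the kernels
\[ H^h_U\phi:=H_U(h\phi)/h \]
satisfy \eqref{conf} for all left translations and all $a\in H$.

\textit{The function $h$ is harmonic.} If $o\in U\in\UU$ and $K$ is compact, then
\[ H_U^h(o,K)=H^h_{\gamma^nU}(o,\gamma^nK)\le\sup_{\gamma^nK}h\longrightarrow h(o)=1. \]
By translation, all the measures $H_U^h(x,\cdot)$ have mass at most $1$. Since $H^h_U=H_W^hH_U^h$ for $W\subset U$, the mass $H_U^h(o,E)$ is non-increasing in $U$. It is unchanged when $U$ is replaced by $\gamma^nU$, so it does not depend on the neighborhood $U$ of $o$. Call it $\beta$. By translation, $H_U^h(x,E)=\beta$ whenever $x\in U$. For $o\in W\subset U$ we therefore have
\[ \beta=\beta H_W^h(o,U)+H_W^h(o,E\setminus U)=\beta-(1-\beta)H_W^h(o,U). \]
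For small $W$ we have $H_W^h(o,U)>0$, so $\beta=1$. Thus $H_Uh=h$ for all $U\in\UU$. In particular $h$ is excessive \cite[II.5.3]{BG}, and $X^h$ has exit kernels $H^h_U$.

\textit{The L\'evy process.} By Proposition \ref{clock} with $\Gamma=N$, the process $X^h$ has a left-invariant time change $Y$. This is a L\'evy process, possibly killed at an independent exponential time. The killing rate is $0$ because $\beta=1$.

For $a\in H$, the L\'evy processes $Y$ and $Y'=a(Y)$ have the same exit kernels. Let $\mathcal{A},\mathcal{A}'$ be their generators, and let $t_W,t'_W$ be their mean exit times from $W$ when started at $o$. For $\phi\in C_c^\infty(N)$, Dynkin's formula gives, as $W$ shrinks to $o$,
\[ \mathcal{A}\phi(o)=\lim\frac{H^h_W\phi(o)-\phi(o)}{t_W},\qquad\mathcal{A}'\phi(o)=\lim\frac{H^h_W\phi(o)-\phi(o)}{t'_W}. \]
Neither generator vanishes. So $t_W/t_W'$ has a limit $c(a)\in(0,\infty)$, and $\mathcal{A}'=c(a)\mathcal{A}$ on $C_c^\infty(N)$. This determines the law of $Y'$, so $a(Y_o)\law Y_o(c(a)\,\cdot)$. The identity $\mathcal{A}(\phi\circ a)(o)=c(a)\mathcal{A}\phi(o)$ shows that $c$ is a continuous homomorphism.
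\end{proof}

\section{Proof of the main theorems}\label{sec6}

\subsection{Proof of Theorems \ref{rigid} and \ref{lamp}}

The group $G$ is closed by Proposition \ref{closed} and locally compact by Proposition \ref{tricho}. The three cases clearly exclude one another. Suppose that $G$ does not act properly. Then some sequence in $G$ satisfies (2) or (3) of Proposition \ref{tricho}.

If $E$ is compact, that proposition gives (c). If $E$ is moreover a manifold, let $U$ and $V$ be open cells around $a$ and $b$. Then $E=V\cup g_nU$ for large $n$. A closed manifold that is the union of two open cells is a sphere, by the generalized Schoenflies theorem \cite{Br1}.

If $E$ is not compact, some sequence in $G$ converges locally uniformly to a point. Let $B$ be a compact neighborhood of this point, and take $\gamma\in G$ with $\gamma B\subset\operatorname{int}B$. Note that $\gamma B\ne B$, since $E$ is connected. We apply Proposition \ref{tricho} to $(\gamma^n)_{n\ge1}$.

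If a subsequence converged in $G$, then some positive powers of $\gamma$ would tend to the identity. This is impossible, since they all map $B$ into $\gamma B$. No subsequence of $(\gamma^{-n})$ converges locally uniformly to a point, since $\gamma^{-n}B\supset B$. So a subsequence of $(\gamma^n)$ converges locally uniformly to a point $o$, and $o\in\operatorname{int}B$. The sets $\gamma^nB$ therefore decrease to $\{o\}$, and every compact set is mapped into $B$ by some power of $\gamma$. Hence $\gamma$ is a contraction.

If $E$ is a manifold, it is then an increasing union of images, under negative powers of $\gamma$, of a small open cell around $o$. So it is homeomorphic to $\R^d$ \cite{Br2}. This proves Theorem \ref{rigid}.

Theorem \ref{lamp} follows from Proposition \ref{clock} with $Z=X$, since being a time change is a symmetric relation (Lemma \ref{bgm}). Its last assertion follows from Theorem \ref{rigid}. \qed

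\subsection{Proof of Theorems \ref{kelvin} and \ref{class}}

Let $G$ be transitive on the manifold $E$. It is a Lie group by Theorem \ref{rigid} and (G1). We go through the three cases of Theorem \ref{rigid}.

\textbf{Case (a).} Only $G=\Conf(X)$ has to be considered. The stabilizer $K$ of a point $o$ is compact and $E=G/K$. Let $Y$ be given by Theorem \ref{lamp}. Its semigroup satisfies $P_t\phi(go)=\EE\,\phi(gY_o(t))$, so it is Feller by properness. Its survival probability up to time $t$ does not depend on the starting point, so it equals $e^{-qt}$ for some $q\ge0$. Hence $Y$ is a L\'evy process on $G/K$ killed at rate $q$. This is Theorem \ref{class}(i).

\textbf{Case (b).} Propositions \ref{nil} and \ref{semist} give Theorem \ref{kelvin}(i) and Theorem \ref{class}(ii). For the description of $H$, note that conversely any automorphism $a$ with $a(Y_o)\law Y_o(c\,\cdot)$ belongs to $\Conf(X)$, by left invariance of $Y$.

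\textbf{Case (c).} By (G3), $E=N\cup\{\infty\}$ is the boundary of a rank one symmetric space, and $G$ has index at most $2$ in its isometry group. By Lemma \ref{paths}(i), $X$ restricts to a Hunt process on $N$, which satisfies the same assumptions. We apply Proposition \ref{semist} to this restriction, with $H=M\times\{\delta_r\}$ and $\gamma=\delta_{1/2}$, which is central in $H$.

We obtain $h$, $Y$ and $c$. Since $M$ is compact, $c=1$ on $M$. Also $c(\delta_r)=r^\alpha$ for some real $\alpha$. The projection of $Y$ to $N/[N,N]$ is a L\'evy process, non-constant by irreducibility, with the scaling property of index $\alpha$. Hence $0<\alpha\le2$. If $N=\R^d$ with $d\ge2$, then $Y$ is $SO(d)$-invariant, hence isotropic. This completes the proof of Theorem \ref{kelvin}.

Now let $G=\Conf(X)$, so that $h=1$. Then $X$ exits each relatively compact open subset of $N$ alive. As $E$ is compact, Lemma \ref{paths}(i) gives $\zeta=\infty$ a.s. The complement in $E$ of a small closed ball of $N$ belongs to $\UU$. By Lemma \ref{exit}, $X$ therefore visits every such ball at arbitrarily large times. In particular it alternates infinitely often between any two disjoint ones. So does $Y$, which is thus recurrent.

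The only non-trivial simply connected nilpotent Lie groups that carry an irreducible recurrent random walk are $\R$ and $\R^2$ \cite{GKR}. Applying this to $Y$ sampled at the times of a Poisson process, we get $N=\R$ or $N=\R^2$. On $\R^2$, a recurrent isotropic stable process is a Brownian motion, which gives (iii). On $\R$, recurrence forces $\alpha\ge1$. Polarity of points forces $\alpha\le1$ and excludes a pure drift \cite[\S\S37, 43]{Sa}. So $Y$ is a Cauchy process, which gives (iv).

\textbf{The converse} is clear for the first two kinds of process. For the last two, the exit kernels of $X$ are determined by its restriction to $E\setminus\{\infty\}$, because $\infty$ is polar and Assumption \ref{A2} holds. Their M\"obius invariance is L\'evy's theorem for Brownian motion. A Cauchy process is the boundary trace of Brownian motion in a half-plane, reflected at a constant angle. The conformal automorphisms of the half-plane preserve this angle, so they preserve the trace up to a time change. \qed

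\subsection{Proof of Corollary \ref{liouville}}

Let $T$ be the group of translations of $\R^d$ and let $T'=f^{-1}Tf$. Both are simply transitive abelian subgroups of $G=\Conf(X)$, and their non-trivial elements have no fixed points. They therefore lie in a common transitive Lie group that acts properly. This group is $G$ in case (a), and the group $G_1$ of Proposition \ref{nil} in case (b).

This group preserves a Riemannian metric. The metric is $T$-invariant, hence Euclidean. An element of $T'$ is then a Euclidean isometry that commutes with a transitive group of isometries. It moves all points by the same distance, so it is a translation. Thus $T'=T$, and a homeomorphism that normalizes $T$ is affine. \qed

\section{Technical results}\label{sec7}

\begin{lemme}\label{bgm}
Two standard processes on $E$ without holding points are time changes of each other if and only if they have the same exit kernels.
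\end{lemme}

\begin{proof}
Time changes preserve exit kernels. Conversely, by the Blumenthal--Getoor--McKean theorem \cite[Theorem V.5.1]{BG}, two standard processes with the same hitting distributions of closed sets are time changes of each other. So it suffices to recover the hitting distribution of a closed set $F$ from the exit kernels.

Fix a locally finite cover of $E$ by members of $\UU$. To each $y$ assign, measurably, a member $U(y)$ whose complement in $E_\Delta$ is farthest from $y$. Start from $x\notin F$ and follow the successive exits from $U(y)\setminus F$, where $y$ is the current position. The law of the resulting sequence of positions is given by the exit kernels. Since paths are c\`adl\`ag in $E$ before $\zeta$, finitely many steps are completed by any time $t<\zeta$. So a path that enters $F$ does so after finitely many steps, and the hitting distribution from $x$ is determined.

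For $x\in F$, first exit from a neighborhood $W$ of $x$, and then let $W$ shrink to $x$. Since $\tau_W\downarrow0$, right-continuity gives the hitting distribution from $x$.
\end{proof}

\begin{lemme}\label{rho}
There is a measurable $\rho>0$ on $E$ such that $\sup_x\EE_x\int_0^{\tau_U}\rho(X(t))\,dt<\infty$ for all $U\in\UU$.
\end{lemme}

\begin{proof}
Take a locally finite cover of $E$ by compact sets $K_j$, with $K_j\subset U_j\in\UU$. The function $\rho_j(x)=\EE_xe^{-\tau_{U_j}}$ is positive by Lemma \ref{exit}, and
\[ \EE_x\int_0^{\tau_{U_j}}\rho_j(X(t))\,dt=\EE_x\int_0^{\tau_{U_j}}e^{-(\tau_{U_j}-t)}\,dt\le1. \]
Put $\rho=\sum_j\one_{K_j}\rho_j$. A given $U\in\UU$ meets finitely many $K_j$. Fix one of them, and consider the successive trips from an entrance in $K_j$ to the next exit from $U_j$. It suffices to show that the number of trips begun before $\tau_U$ has bounded expectation.

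Let $F_\ell(x)$ be the $\PP_x$-probability that this number is at least $\ell$. Since $\tau_U<\infty$ and paths are c\`adl\`ag, $F_\ell\downarrow0$ pointwise. On $K_j$ we have $F_{\ell+1}\le H_{U_j}F_\ell$, and this tends to $0$ uniformly on $K_j$ by Assumption \ref{A2} and Dini's theorem. By the strong Markov property, $\sup_EF_\ell\le1/2$ for some $\ell$. So the number of trips has a geometric tail, uniformly in $x$.
\end{proof}

\begin{lemme}\label{feller}
A Feller process whose resolvent $(R_q)_{q>0}$ maps bounded Borel functions to continuous functions satisfies Assumption \ref{A2}.
\end{lemme}

\begin{proof}
Let $S$ be the sum of two independent exponential times of rate $q$, independent of $X$. The law of $X(S)$ under $\PP_x$ is $(qR_q)^2(x,\cdot)$. It is continuous in $x$ in total variation, as is any product of two strong Feller kernels \cite[Chapter 1, \S5]{Re}. For $|\phi|\le1$, the Markov property at $S$ gives
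\[ |H_U\phi(x)-(qR_q)^2H_U\phi(x)|\le2\,\PP_x(\tau_U\le S). \]
For a Feller process, the right-hand side tends to $0$ as $q\to\infty$, locally uniformly in $x\in U$.
\end{proof}

\end{document}
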